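\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathsf{ALG}}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title{A Short Proof of Tight Low Degree Hardness for Spherical Spin Glasses}
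\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sellke's theorem that stable algorithms, including constant degree polynomials, do not exceed the energy $\ALG(p)=2\sqrt{(p-1)/p}$ in the spherical $p$-spin model.
Gaussian integration by parts attaches a cavity field to any polynomial algorithm, and the threshold then comes from the Cauchy--Schwarz inequality.
Hardness for Lipschitz algorithms is not needed as an input.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p\geq 3$, and let $G$ be a standard Gaussian vector in the tensor space $\cH_N=(\bbR^N)^{\otimes p}$.
The pure spherical $p$-spin model is the random function
\[
H_N(\sigma)=N^{-\frac{p-1}{2}}\la G,\sigma^{\otimes p}\ra
\]
on the sphere of radius $\sqrt N$ in $\bbR^N$.
Its covariance function is $\xi(q)=q^p$.
Efficient algorithms \cite{Sub,AMS} can bring the energy $H_N/N$ arbitrarily close to
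\begin{equation}
\label{eq:alg}
\ALG(p)=\int_0^1\sqrt{\xi''(q)}\,dq=2\sqrt{\frac{p-1}{p}}.
\end{equation}

Evidence that one cannot do better has come from the overlap gap property, introduced in \cite{GS} and applied to low degree polynomials in \cite{GJW}.
Using a branching form of this property, Huang and Sellke \cite{HS21,HS23} showed that $\ALG(p)$ is the exact threshold for algorithms that depend on $G$ in a Lipschitz way.
Sellke \cite{Sel} extended their result to all stable algorithms by a reduction to the Lipschitz case.
Here we prove his theorem directly, using only textbook facts about Gaussian vectors and Hilbert spaces.

\subsection{Statement of Results}

An \emph{algorithm} is a measurable map $(G,\omega)\mapsto\cA_N(G,\omega)$ into the ball $\{\sigma\in\bbR^N:\|\sigma\|\leq\sqrt N\}$, where the random seed $\omega$ is independent of $G$.
For $t\in[0,1]$, a pair $(G,G')$ is \emph{$t$-correlated} if it has the law of $(G,tG+\sqrt{1-t^2}\,G^\circ)$, with $G^\circ$ an independent copy of $G$.

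\begin{definition}
The sequence $(\cA_N)_{N\geq1}$ is \emph{asymptotically $S$-stable} if for each $\eps\in(0,1]$ and all $N\geq N(\eps)$, a $(1-\eps)$-correlated pair satisfies
\[
\bbE\|\cA_N(G,\omega)-\cA_N(G',\omega)\|^2\leq S\eps N.
\]
\end{definition}

\begin{theorem}[Main theorem of \cite{Sel}]
\label{thm:main}
For every $S>0$, every asymptotically $S$-stable sequence $(\cA_N)_{N\geq 1}$ and every $E>\ALG(p)$,
\[
\lim_{N\to\infty}\bbP\big[H_N(\cA_N(G,\omega))/N\geq E\big]=0.
\]
\end{theorem}

Low degree hardness is a special case.
Indeed, if $\cA_N^\circ$ has degree $D$ in $G$ and $\bbE\|\cA_N^\circ\|^2\leq CN$, then \eqref{eq:noise} below gives the stability bound with $S=2CD$, and projecting onto the ball preserves it.
Our proof also covers mixed spherical models without external field, for which \cite{Sel} does not give a threshold; see Remark~\ref{rem:mixed}.

\subsection{Discussion}

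The branching overlap gap property requires the overlap between outputs on correlated inputs to concentrate.
This holds for Lipschitz algorithms, which remain the setting of recent sharp thresholds such as \cite{HSS,MS}, but it can fail for polynomials.
The proof in \cite{Sel} gets around this using the geometry of the pure model.
Gradient ascent turns a point above $\ALG(p)$ into an approximate local maximum, whose Hessian is controlled by a uniform random matrix estimate.
This point is tracked along a path of Hamiltonians while its motion in the nearly flat directions is guessed.
The tracking procedure is extended to a globally Lipschitz algorithm, and finally the theorem of \cite{HS21,HS23} is invoked.

We need none of these steps, including the last.
The only fact we use about the landscape of $H_N$ is a crude bound on its gradient.
Like that of \cite{Sel}, our argument is qualitative.
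It does not treat degrees growing with $N$, nor recover the exponentially small success probability known for Lipschitz algorithms.

\subsubsection*{Discussion of Proof Technique}

Several of our ingredients have clear precedents.
Running one algorithm on a large correlated ensemble, making all runs succeed by Jensen's inequality, and organizing the outputs into a tree is the strategy of \cite{HS21,HS23}.
The sum in \eqref{eq:sum} is a discrete version of the algorithmic functional of \cite{HS23}.
Our cavity field is modeled on the Onsager-corrected gradient of approximate message passing, and \eqref{eq:overlap} is an analog of state evolution \cite{Bol,BM,AMS}.
(Polynomials have previously been linked to message passing through tree expansions \cite{MW,JP}.)
The convexity argument in Lemma~\ref{lem:box} is the classical one for finding complete partite hypergraphs \cite{Erd}.
Our weak limits play the role that Ramsey's theorem plays in \cite{GK}.
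Hermite truncation of a stable function is standard and appears also in \cite{HS25,Sel}.

To our knowledge, two observations are new.
The first is that \emph{every} bounded degree algorithm has a cavity field obeying state evolution, even when its overlaps are random.
The second is that on an ensemble with product structure, weak limits can replace overlap concentration.

\subsection{From Stable Algorithms to Polynomials}

From now on we rescale to the unit ball and write
\[
h(G,v)=H_N(\sqrt N v)/N=N^{-1/2}\la G,v^{\otimes p}\ra.
\]
For vectors, matrices and tensors alike, $\|\cdot\|$ is the Euclidean (Frobenius) norm.

\begin{definition}
Let $f=f_N$ be a sequence of polynomial maps between Euclidean spaces, each evaluated at a standard Gaussian vector.
We call $f$ \emph{tame} if its degree and $\bbE\|f\|^2$ are bounded uniformly in $N$.
\end{definition}

Truncating the Hermite expansion of a stable algorithm gives the following statement.
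The routine details are in Section~\ref{sec:deferred}.

\begin{proposition}
\label{prop:truncate}
Suppose $(\cA_N)$ is asymptotically $S$-stable and $\limsup_{N}\bbP[H_N(\cA_N(G,\omega))/N\geq E]>0$.
Then for each $E'<E$ there is a tame $x:\cH_N\to\bbR^N$ with
\[
\limsup_{N\to\infty}\bbP\big[\|x(G)\|\leq1,\ h(G,x(G))\geq E'\big]>0.
\]
\end{proposition}

It therefore suffices to treat polynomials.

\begin{theorem}
\label{thm:poly}
If $x:\cH_N\to\bbR^N$ is tame and $E>\ALG(p)$, then
\[
\lim_{N\to\infty}\bbP\big[\|x(G)\|\leq1,\ h(G,x(G))\geq E\big]=0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion failed, then Proposition~\ref{prop:truncate} with $E'\in(\ALG(p),E)$ would give a counterexample to Theorem~\ref{thm:poly}.
\end{proof}

\subsection{Overview of the Cavity Field Argument}

We prove Theorem~\ref{thm:poly} in three steps.

\begin{enumerate}
\item
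Write $G$ as a sum of $K$ independent pieces, and sample $k$ versions of each piece.
This gives a box of $k^K$ inputs.
If $x$ succeeds with constant probability, then with constant probability it succeeds on the whole box and moves little between adjacent inputs (Lemma~\ref{lem:box}).

\item
Attach to $x$ a second polynomial $y$, its cavity field.
The energy of $x$ is approximately $\la x,y\ra$, and on $t$-correlated inputs $\la y,y'\ra\approx t\,\xi'(\la x,x'\ra)$ (Lemma~\ref{lem:cavity}).
The Hamiltonian plays no further role.

\item
Send $k\to\infty$, and remove the $K$ coordinates of the box one at a time by taking weak limits.
This splits $x$ and $y$ into $K$ orthogonal increments.
When $\|x\|^2=q$ grows by $dq$, in the extremal case $\|y\|^2$ grows by $\xi''(q)\,dq$.
Then $\la x,y\ra$ grows by at most $\sqrt{\xi''(q)}\,dq$, which sums to \eqref{eq:alg} (Lemma~\ref{lem:hilbert}).
\end{enumerate}

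\section{Technical Preliminaries}

\subsection{Gaussian Polynomials}

Let $g$ be a standard Gaussian vector in $\bbR^n$, and let $f:\bbR^n\to\bbR^m$ be square integrable, with Hermite decomposition $f=\sum_{d\geq0}f^{=d}$.
For $t$-correlated $(g,g')$,
\begin{equation}
\label{eq:noise}
\bbE\|f(g)-f(g')\|^2=2\sum_{d\geq0}(1-t^d)\,\bbE\|f^{=d}\|^2.
\end{equation}
If $f$ is a polynomial of degree at most $D$, with Jacobian matrix $\nabla f$, then
\begin{equation}
\label{eq:hyper}
\bbE\|\nabla f\|^2\leq D\,\bbE\|f\|^2,
\qquad
\bbE\|f\|^4\leq 9^D\big(\bbE\|f\|^2\big)^2.
\end{equation}
For $m=1$ these facts are standard, the last being hypercontractivity; see \cite[Chapters 9 and 11]{OD}.
For general $m$ one sums over coordinates, using in the last case the triangle inequality in $L^2$ for $\sum_i f_i^2$.

By \eqref{eq:hyper} and Cauchy--Schwarz, Jacobians, sums, tensor products and inner products of tame maps are tame.
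In particular, \emph{any fixed product of norms of tame maps has expectation $O(1)$}.

The Gaussian divergence of a polynomial vector field $u:\bbR^n\to\bbR^n$ is the scalar polynomial
\[
\delta u=\la g,u\ra-\Tr\nabla u.
\]
For polynomial vector fields $u,v$ and a scalar polynomial $\phi$, one has (see \cite[Section 1.3]{Nua})
\begin{align}
\label{eq:leibniz}
\phi\,\delta u&=\delta(\phi u)+\la\nabla\phi,u\ra,\\
\label{eq:isometry}
\bbE[\delta u\,\delta v]&=\bbE\la u,v\ra+\bbE\Tr(\nabla u\,\nabla v).
\end{align}
The first identity is the product rule.
The second follows from $\partial_a\delta v=v_a+\delta(\partial_a v)$ and two uses of the integration by parts formula $\bbE[\phi\,\delta u]=\bbE\la\nabla\phi,u\ra$.

\subsection{Success and Stability on a Box}

Given $K\geq1$, let $(Z_{j,n})_{j\in[K],\,n\in\bbN}$ be independent copies of $G$.
For $\alpha,\beta\in\bbN^K$, set
\begin{equation}
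\label{eq:ensemble}
G^\alpha=\frac1{\sqrt K}\sum_{j=1}^K Z_{j,\alpha_j},
\qquad
t(\alpha,\beta)=\frac{|\{j:\alpha_j=\beta_j\}|}{K}.
\end{equation}
Then $(G^\alpha,G^\beta)$ is $t(\alpha,\beta)$-correlated.
We call $\alpha$ and $\beta$ \emph{adjacent} if they differ in at most one coordinate.

\begin{lemma}
\label{lem:box}
Let $x:\cH_N\to\bbR^N$ be tame and $r,\eta>0$.
There is $K$, independent of $N$, with the following property.
If $\cE\subseteq\cH_N$ satisfies $\bbP[G\in\cE]\geq2\eta$ and $k\geq1$, then with probability at least $\eta^{k^K}$,
\[
G^\alpha\in\cE
\quad\text{and}\quad
\|x(G^\alpha)-x(G^\beta)\|\leq r
\qquad\text{for all adjacent }\alpha,\beta\in[k]^K.
\]
\end{lemma}

\begin{proof}
Write $G=K^{-1/2}\sum_{j}Z_j$ with $Z_1,\dots,Z_K$ independent standard Gaussians, and let $\bar x^j$ be the conditional expectation of $x(G)$ given $(Z_i)_{i\neq j}$.
Resampling $Z_j$ produces a $(1-1/K)$-correlated input $G'$.
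So if $x$ has degree at most $D$, then \eqref{eq:noise} gives
\[
\bbE\|x(G)-\bar x^j\|^2=\tfrac12\,\bbE\|x(G)-x(G')\|^2\leq \frac DK\,\bbE\|x\|^2.
\]
By \eqref{eq:hyper}, $\bbE\|x(G)-\bar x^j\|^4\leq C/K^2$ with $C$ independent of $N$ and $K$.
Call $(Z_1,\dots,Z_K)$ \emph{good} if $G\in\cE$ and $\|x(G)-\bar x^j\|\leq r/2$ for all $j$.
By Markov's inequality, this has probability at least $2\eta-16C/(Kr^4)$.
We fix $K$ so that this is at least $\eta$.

Since $\bar x^j$ does not depend on $Z_j$, the desired event holds whenever $Z^\alpha=(Z_{j,\alpha_j})_{j\in[K]}$ is good for all $\alpha\in[k]^K$.
Let $\pi_j$ be the probability that $Z^\alpha$ is good for all $\alpha\in[k]^j\times\{1\}^{K-j}$, so $\pi_0\geq\eta$.
For $j\geq 1$, this event is an intersection of $k$ events of probability $\pi_{j-1}$, one for each value of $\alpha_j$.
Conditionally on $(Z_{i,n})_{i\neq j,\,n\in\bbN}$, these $k$ events are independent and equally likely.
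Jensen's inequality gives $\pi_j\geq\pi_{j-1}^k$, and hence $\pi_K\geq\eta^{k^K}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly} via Cavity Fields}

\subsection{The Cavity Field of a Polynomial}

For $i\in[N]$ and $s\in[p]$, let $L_{i,s}:(\bbR^N)^{\otimes(p-1)}\to\cH_N$ be the linear map inserting the basis vector $e_i$ as the $s$-th tensor factor.
Put $L_i=\sum_s L_{i,s}$, so that
\[
L_i\,v^{\otimes(p-1)}=\partial_{v_i}(v^{\otimes p}),\qquad v\in\bbR^N.
\]
For fixed $s$ and $W\in\cH_N$, the tensors $L_{i,s}^\top W$ are the $N$ slices of $W$ in direction $s$, so $\sum_i\|L_{i,s}^\top W\|^2=\|W\|^2$.
Hence $\sum_i\|L_i^\top W\|^2\leq p^2\|W\|^2$.
Applying this to each row of a matrix $A$ with $N^p$ columns gives
\begin{equation}
\label{eq:slices}
\sum_{i=1}^N\|AL_i\|^2\leq p^2\|A\|^2.
\end{equation}
The absence of a factor $N$ on the right is what makes the error terms below small.

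The \emph{cavity field} of a polynomial $x:\cH_N\to\bbR^N$ is the polynomial $y:\cH_N\to\bbR^N$ with coordinates
\[
y_i=N^{-1/2}\,\delta\big(L_i\,x^{\otimes(p-1)}\big).
\]
The first term in the definition of $\delta$ contributes the gradient of $h(G,\cdot)$ at $x(G)$.
The second acts as an Onsager correction.

\begin{lemma}
\label{lem:cavity}
Let $x$ be tame with cavity field $y$.
Fix $t\in[0,1]$ and let $(G,G')$ be $t$-correlated.
Then in $L^2$ as $N\to\infty$,
\begin{align}
\label{eq:energy}
\la x(G),y(G)\ra-h(G,x(G))&\to0,\\
\label{eq:overlap}
\la y(G),y(G')\ra-t\,\xi'\big(\la x(G),x(G')\ra\big)&\to0.
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:energy}]
Let $u_i=L_ix^{\otimes(p-1)}$.
Euler's identity gives $\sum_ix_iu_i=p\,x^{\otimes p}$, and the chain rule gives $\sum_i\la\nabla x_i,u_i\ra=\Tr\nabla(x^{\otimes p})$.
Thus by \eqref{eq:leibniz},
\[
\sqrt N\la x,y\ra
=\sum_i x_i\,\delta u_i
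=p\,\delta(x^{\otimes p})+\Tr\nabla(x^{\otimes p})
=\la G,x^{\otimes p}\ra+(p-1)\,\delta(x^{\otimes p}).
\]
As $x^{\otimes p}$ is tame, \eqref{eq:isometry} shows that $\delta(x^{\otimes p})$ is bounded in $L^2$.
Now divide by $\sqrt N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:overlap}]
Let $g=(G,G^\circ)$, so that $G=Bg$ and $G'=B'g$ for $B=(I,\ 0)$ and $B'=(tI,\ \sqrt{1-t^2}\,I)$.
In this proof $\nabla$ and $\delta$ act on functions of $g$.
Let $x,y$ and $T=x^{\otimes(p-1)}$ denote values at $G$, let $x',y',T'$ denote values at $G'$, and set
\[
R=\la x,x'\ra,\qquad u_i=B^\top L_iT,\qquad u_i'=B'^\top L_iT'.
\]
Since $BB^\top=B'B'^\top=I$, the chain rule gives $\delta u_i=\sqrt N y_i$ and $\delta u_i'=\sqrt N y_i'$.
For a tame scalar $\phi$, applying \eqref{eq:leibniz} and then \eqref{eq:isometry} yields
\begin{equation}
\label{eq:three}
\bbE[\phi\la y,y'\ra]
=\frac1N\,\bbE\sum_i\phi\la u_i,u_i'\ra
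+\frac1N\,\bbE\sum_i\Tr\big(\nabla(\phi u_i)\nabla u_i'\big)
+\frac1{\sqrt N}\,\bbE\sum_i\la\nabla\phi,u_i\ra y_i'.
\end{equation}
Because $BB'^\top=tI$, the first sum is explicit:
\begin{equation}
\label{eq:main-term}
\sum_i\la u_i,u_i'\ra
=t\sum_i\partial_{x_i}\partial_{x_i'}\,\xi(\la x,x'\ra)
=t\big(N\xi'(R)+R\,\xi''(R)\big).
\end{equation}
For the other two, cyclicity of the trace, Cauchy--Schwarz and \eqref{eq:slices} give
\begin{align*}
\sum_i\big|\Tr\big(\nabla(\phi u_i)\nabla u_i'\big)\big|
&\leq\sum_i\|\nabla(\phi T)B'^\top L_i\|\,\|\nabla T'\,B^\top L_i\|
\leq p^2\|\nabla(\phi T)\|\,\|\nabla T'\|,\\
\sum_i|\la\nabla\phi,u_i\ra y_i'|
&\leq\|T\|\sum_i\|\nabla\phi\,B^\top L_i\|\,|y_i'|
\leq p\,\|T\|\,\|\nabla\phi\|\,\|y'\|.
\end{align*}

First take $\phi=1$ and $t=1$.
The last term of \eqref{eq:three} vanishes and the others are $O(1)$, so $\bbE\|y\|^2=O(1)$.
Since $y$ has bounded degree, it is tame.
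Consequently, for general $t$ and every tame $\phi$, the same estimates give
\[
\bbE\big[\phi\cdot\big(\la y,y'\ra-t\xi'(R)\big)\big]=O(N^{-1/2}).
\]
The polynomial $\la y,y'\ra-t\xi'(R)$ is itself tame.
Choosing it as $\phi$ proves \eqref{eq:overlap}.
\end{proof}

\subsection{An Inequality in Hilbert Space}

The next lemma is deterministic.

\begin{lemma}
\label{lem:hilbert}
Let $(x^\alpha,y^\alpha)_{\alpha\in\bbN^K}$ be vectors in a real Hilbert space such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:stable}
$\|x^\alpha\|\leq1$ for all $\alpha$, and $\|x^\alpha-x^\beta\|\leq r$ for all adjacent $\alpha,\beta$.
\item\label{it:overlap}
$\la y^\alpha,y^\beta\ra=t(\alpha,\beta)\,\xi'(\la x^\alpha,x^\beta\ra)$ for all $\alpha,\beta$.
\item\label{it:energy}
$\la x^\alpha,y^\alpha\ra\geq E$ for all $\alpha$.
\end{enumerate}
Then $E\leq\ALG(p)+\frac12r^2\sqrt{\xi''(1)}$.
\end{lemma}

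\begin{proof}
All limits in this proof are along one fixed non-principal ultrafilter on $\bbN$.
Thus every bounded real sequence has a limit.
Every bounded sequence of vectors $v_n$ has a weak limit $v$, defined by $\la v,z\ra=\lim_n\la v_n,z\ra$ for all $z$, and $\|v\|\leq\sup_n\|v_n\|$.

\smallskip
\emph{Step 1: removing coordinates.}
The given vectors are bounded, by \ref{it:stable} and \ref{it:overlap}.
For $j=K-1,\dots,0$ in turn and $\alpha\in\bbN^j$, define $x^\alpha$ and $y^\alpha$ as the weak limits in $n$ of $x^{\alpha n}$ and $y^{\alpha n}$.
Here $\alpha n$ is the word $\alpha$ with $n$ appended.

We claim that \ref{it:stable} and \ref{it:overlap} hold on each $\bbN^j$, where $t(\alpha,\beta)$ is still the number of agreements divided by $K$.
Assume this on $\bbN^{j+1}$.
Then \ref{it:stable} passes to $\bbN^j$ because $x^\alpha-x^\beta$ is the weak limit of $x^{\alpha n}-x^{\beta n}$.
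For \ref{it:overlap}, note that $t(\alpha m,\beta n)=t(\alpha,\beta)$ whenever $n\neq m$, so
\[
\la y^\alpha,y^\beta\ra
=\lim_m\lim_n\,\la y^{\alpha m},y^{\beta n}\ra
=t(\alpha,\beta)\lim_m\lim_n\,\xi'(\la x^{\alpha m},x^{\beta n}\ra)
=t(\alpha,\beta)\,\xi'(\la x^\alpha,x^\beta\ra).
\]
This proves the claim.
Also $\|x^{\alpha m}-x^\alpha\|\leq r$, since this vector is the weak limit in $n$ of $x^{\alpha m}-x^{\alpha n}$.

\smallskip
\emph{Step 2: increments.}
Let $M(v,z)$ be the $2\times2$ Gram matrix of vectors $v,z$.
For $0\leq j\leq K$, define
\[
M_j=\begin{pmatrix}q_j&c_j\\c_j&b_j\end{pmatrix}
=\lim_{\alpha_1}\cdots\lim_{\alpha_j}M(x^\alpha,y^\alpha),
\qquad\alpha=(\alpha_1,\dots,\alpha_j).
\]
We have $q_j\in[0,1]$, and \ref{it:overlap} with $\alpha=\beta$ gives $b_j=\frac jK\xi'(q_j)$.
In particular $b_0=0$, and hence $c_0=0$.
By \ref{it:energy}, $c_K\geq E$.
Weak convergence implies
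\[
\lim_n M(x^{\alpha n},y^{\alpha n})-M(x^\alpha,y^\alpha)
=\lim_n M(x^{\alpha n}-x^\alpha,\ y^{\alpha n}-y^\alpha).
\]
Therefore $M_j-M_{j-1}$ is positive semidefinite and $0\leq q_j-q_{j-1}\leq r^2$.
It follows that
\begin{equation}
\label{eq:sum}
E\leq\sum_{j=1}^K(c_j-c_{j-1})\leq\sum_{j=1}^K\sqrt{(q_j-q_{j-1})(b_j-b_{j-1})}.
\end{equation}

\smallskip
\emph{Step 3: summation.}
Let $w=\sqrt{\xi''}$, which is non-decreasing on $[0,1]$.
Since $0\leq b_j\leq\xi'(q_j)$, we may write $b_j=\xi'(s_j)$ with $0\leq s_j\leq q_j$.
The $s_j$ are non-decreasing because the $b_j$ are, and
\[
b_j-b_{j-1}=\int_{s_{j-1}}^{s_j}w^2\leq w(q_j)\int_{s_{j-1}}^{s_j}w.
\]
Inserting this in \eqref{eq:sum} and using the AM--GM inequality gives
\[
2E\leq\sum_{j=1}^K w(q_j)(q_j-q_{j-1})+\sum_{j=1}^K\int_{s_{j-1}}^{s_j}w.
\]
The second sum is at most $\int_0^1w=\ALG(p)$.
In the first, replacing each $w(q_j)$ by $w(q_{j-1})$ costs at most $r^2w(1)$ in total, and leaves a lower Riemann sum that is also at most $\ALG(p)$.
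\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\cE=\{G:\|x(G)\|\leq1,\ h(G,x(G))\geq E\}$, and suppose that $\bbP[G\in\cE]\geq2\eta>0$ for infinitely many $N$.
Fix $r>0$, take $K$ from Lemma~\ref{lem:box}, and let $y$ be the cavity field of $x$.

Fix $k$ and consider the vectors $x^\alpha=x(G^\alpha)$ and $y^\alpha=y(G^\alpha)$ for $\alpha\in[k]^K$.
For infinitely many $N$, the event of Lemma~\ref{lem:box} has probability at least $\eta^{k^K}$, which does not depend on $N$.
By Lemma~\ref{lem:cavity} and a union bound, with probability $1-o(1)$ the differences in \eqref{eq:energy} and \eqref{eq:overlap} have absolute value at most $1/k$ for all pairs $(G^\alpha,G^\beta)$ in the box.
For some $N$ these two events therefore intersect.
Any outcome in the intersection gives vectors indexed by $[k]^K$ that satisfy condition \ref{it:stable} of Lemma~\ref{lem:hilbert} exactly, and conditions \ref{it:overlap} and \ref{it:energy} up to error $1/k$.

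The inner products among these vectors are bounded uniformly in $k$.
By a diagonal argument, each of them converges along a common subsequence $k\to\infty$.
The limit is a positive semidefinite kernel, so it is the Gram matrix of a family $(x^\alpha,y^\alpha)_{\alpha\in\bbN^K}$ in a Hilbert space.
Conditions \ref{it:stable}--\ref{it:energy} involve only inner products, so this family satisfies them exactly.
Lemma~\ref{lem:hilbert} gives $E\leq\ALG(p)+\frac12r^2\sqrt{\xi''(1)}$.
For small $r$, this contradicts $E>\ALG(p)$.
\end{proof}

\begin{remark}
\label{rem:mixed}
The same proof gives Theorem~\ref{thm:main} for any non-zero finite mixture $\xi(q)=\sum_{p=2}^P\gamma_p^2q^p$, with threshold $\int_0^1\sqrt{\xi''}$.
Take $G$ standard Gaussian in $\bigoplus_p(\bbR^N)^{\otimes p}$.
Replace $x^{\otimes p}$ by $\bigoplus_p\gamma_px^{\otimes p}$ and $x^{\otimes(p-1)}$ by $\bigoplus_p\gamma_px^{\otimes(p-1)}$, and let $L_i$ act on each summand separately.
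Then \eqref{eq:slices} holds with constant $P^2$, and \eqref{eq:main-term} is unchanged.
The error in \eqref{eq:energy} becomes $N^{-1/2}$ times the divergence of the tame map $\bigoplus_p(p-1)\gamma_px^{\otimes p}$.
Lemmas~\ref{lem:box} and~\ref{lem:hilbert} need no change, and the net bound in Section~\ref{sec:deferred} is applied to each summand.
\end{remark}

\section{Deferred Proof}
\label{sec:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:truncate}]
We first recall why, for some $C=C(p)$, the function $h(G,\cdot)$ is $C$-Lipschitz on the unit ball with probability $1-o(1)$.
Its Lipschitz constant is at most $pN^{-1/2}\max\la G,v_1\otimes\dots\otimes v_p\ra$, the maximum being over unit vectors.
Restricting each $v_s$ to a $\frac1{2p}$-net of the sphere, of size at most $(1+4p)^N$, loses at most a factor $2$.
A union bound then shows that the maximum is $O(\sqrt N)$ with probability $1-o(1)$.

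Let $a=\cA_N/\sqrt N$, and choose $\eta>0$ with $\bbP[h(G,a)\geq E]\geq3\eta$ for infinitely many $N$.
Set $\kappa=(E-E')/(2C)$ and fix an integer $D\geq S/(\eta\kappa^2)$.
For each $\omega$, let $f(\cdot,\omega)$ be the part of degree at most $D$ in the Hermite expansion of $a(\cdot,\omega)$.
We have $2(1-(1-1/D)^d)\geq1$ for $d>D$.
So applying \eqref{eq:noise} with $t=1-1/D$ and averaging over $\omega$ gives, for large $N$,
\[
\bbE\|a-f\|^2\leq\bbE\|a(G,\omega)-a(G',\omega)\|^2\leq S/D\leq\eta\kappa^2.
\]
Hence $\|a-f\|\leq\kappa$ with probability at least $1-\eta$.
On this event, $x=f/(1+\kappa)$ satisfies $\|x\|\leq1$ and $\|x-a\|\leq2\kappa$.
Together with the Lipschitz bound, this shows that for infinitely many $N$,
\[
\bbP\big[\|x\|\leq1,\ h(G,x)\geq E'\big]\geq2\eta-o(1).
\]
For each $N$, fix a seed $\omega$ for which the conditional probability of this event is at least its unconditional probability.
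The polynomial $x(\cdot,\omega)$ has degree at most $D$.
Its second moment is at most $1$, since $\|a\|\leq1$ and truncation is an orthogonal projection in $L^2$.
It is therefore tame, as required.
\end{proof}

\end{document}
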